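\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sL}{\mathcal L}
\newcommand{\sX}{\mathcal X}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}

\title[Lerch zeta function: zeros on the critical line]{The Lerch Zeta Function with Rational Parameters: Zeros on the Critical Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M35, Secondary: 11M26}

\begin{document}

\begin{abstract}
This paper studies the zeros on the critical line of the Lerch zeta function $\zeta(s,a,c)$ with rational parameters, and in particular of the Hurwitz zeta function. Gonek conjectured in 1981 that a Hurwitz zeta function with rational parameter $c\ne\frac12,1$ has only $O(T)$ such zeros up to height $T$, out of about $\frac{T}{2\pi}\log T$ zeros in all. For six values of $c$ he proved that the proportion on the line is less than one. We show that the proportion is less than $7/8$ for all rational $(a,c)$, apart from the four points where the function is essentially a Dirichlet $L$-function. We also show that for almost all Hurwitz parameters $r/q$ the proportion tends to zero as $q\to\infty$, with a power saving in the number of exceptions when $q$ is prime. The results are unconditional.
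\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the location of the zeros of the {\em Lerch zeta function}
\[
\zeta(s,a,c):=\sum_{n=0}^\infty e^{2\pi i na}(n+c)^{-s},\qquad 0<a,c\le1,
\]
continued meromorphically in $s$. The case $a=1$ is the {\em Hurwitz zeta function}.

Lagarias and Li \cite{LL} continue this function in all three variables, and view it as an eigenfunction, with eigenvalue $-(s-\frac12)$, of a differential operator in $(a,c)$. They ask for a better understanding of its singular strata, of which $a=1$ is one, and whether the operator has a role in a Hilbert--P\'olya interpretation of the zeta zeros. For all parameter values the eigenvalue is imaginary exactly on the critical line $\re s=\frac12$. This raises the question of which members of the family have their zeros there.

Four members reduce to a single $L$-function:
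\begin{equation}\label{four}
\begin{aligned}
\zeta(s,1,1)&=\zeta(s), & \zeta(s,1,\tfrac12)&=(2^s-1)\zeta(s),\\
\zeta(s,\tfrac12,1)&=(1-2^{1-s})\zeta(s), & \zeta(s,\tfrac12,\tfrac12)&=2^sL(s,\chi_{-4}).
\end{aligned}
\end{equation}
Under the Riemann hypothesis for $\zeta(s)$ and $L(s,\chi_{-4})$, almost all their zeros are on the line. We show that no other member with rational parameters has this property, and that a typical Hurwitz zeta function has almost no zeros there.

\subsection{Gonek's conjecture}
Let $N(T;a,c)$ count the zeros $\beta+i\gamma$ with $-1\le\beta\le2$ and $0<\gamma\le T$, and let $N_0(T;a,c)$ count those with $\beta=\frac12$. Zeros are always counted with multiplicity. It is known \cite[Chap.~8]{LG} that
\begin{equation}\label{RvM}
N(T;a,c)=\frac{T}{2\pi}\log\frac{T}{2\pi e\,ac}+O(\log T).
\end{equation}
Gonek \cite{Go} conjectured that $N_0(T;1,c)\ll T$ for rational $c\ne\frac12,1$. He proved that $\limsup N_0/N<1$ for
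\[
c=\tfrac13,\ \tfrac23,\ \tfrac14,\ \tfrac34,\ \tfrac16,\ \tfrac56 .
\]
These are the values for which just two Dirichlet $L$-functions occur in $\zeta(s,1,c)$. We know of no earlier result of this kind for any other rational $c$.

\subsection{Prior work}
Davenport and Heilbronn \cite{DH} and Cassels \cite{Ca} showed that $\zeta(s,1,c)$ has infinitely many zeros in $\re s>1$ when $c\ne\frac12,1$. Such zeros number only $O(T)$ up to height $T$, so they do not affect the proportion on the line.

Indeed a linear combination of $L$-functions with a common functional equation can have zeros of this sort and still be expected to have almost all its zeros on the line. Bombieri and Hejhal \cite{BH} proved the latter for real combinations, assuming the generalized Riemann hypothesis and a hypothesis on the spacing of zeros. Selberg obtained a positive proportion unconditionally; see \cite{Do}, and \cite{La} for recent work on such combinations. These arguments rest on Selberg's observation \cite{Se92} that at a typical height one $L$-function is much larger than all the others. We rely on the same observation.

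Gonek's theorem is tied to the problem of showing that different $L$-functions have different zeros, studied by Fujii \cite{Fu5} and by Bombieri and Perelli \cite{BP}. Our upper bound for common zeros comes from the method of Levinson \cite{Le}, and our mean value computation follows Young \cite{Yo}. We also use the Euler product form of mollified moments as in Conrey and Snaith \cite{CS}, the Fourier expansion of smooth sieve weights as in Green and Tao \cite[App.~D]{GT}, and truncated exponentials as in Radziwi\l\l\ and Soundararajan \cite{RS}.

A proof of the Riemann hypothesis has recently been announced by Alp\"oge; see \cite[Sect.~1.2]{Xu}. We make no use of it.

\subsection{Present work}
For rational parameters, $\zeta(s,a,c)$ is a combination of Dirichlet $L$-functions, and most of its zeros lie within $o(1/\log T)$ of zeros of the largest one. So one cannot expect zero density arguments to separate them from the line. We use instead the fact that a zero on the line solves two real equations. The proof has three parts.
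\begin{enumerate}
\item[(i)] We rank the $L$-functions by size at each height, and show that their mollified second moments do not change when one conditions on the ranking. The bounds do not depend on the modulus.
\item[(ii)] A zero on the line is nearly a common zero of two $L$-functions selected by the ranking. Levinson's method bounds the number of these.
\item[(iii)] For $c=r/q$, the $d$ largest $L$-functions are rarely small together. On the line their values then trace a curve of controlled length on a real sphere. A zero requires this curve to meet a subspace of codimension two, which moves with $r$. For most $r$ it does not.
\end{enumerate}

We do not prove Gonek's conjecture, or even its weak form $N_0=o(T\log T)$, for any single value of $c$. Section~\ref{sec7} describes the obstacle.

\section{Summary of main results}\label{sec2}

Our first result, proved in Section~\ref{sec5}, covers every rational parameter value.

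\begin{theorem}\label{thA} {\em (Individual Parameters)}
Let $a,c\in(0,1]$ be rational and not both in $\{\frac12,1\}$. Then
\[
\limsup_{T\to\infty}\frac{N_0(T;a,c)}{N(T;a,c)}\le\frac13\log\frac{27}2<\frac78 .
\]
\end{theorem}

The excluded parameters are exactly those in \eqref{four}. Our main result, proved in Section~\ref{sec6}, is that the weak form of Gonek's conjecture holds in the limit of large denominators, for almost all numerators.

\begin{theorem}\label{thB} {\em (Almost All Hurwitz Parameters)}
For each $0<\ep<1$ there is $q_0(\ep)$ with the following properties. Let $q\ge q_0(\ep)$, and let $T$ be sufficiently large in terms of $q$ and $\ep$.

(1) The inequality
\begin{equation}\label{small}
N_0(T;1,r/q)\le\ep\,N(T;1,r/q)
\end{equation}
holds for all but at most $\ep\varphi(q)$ of the reduced residues $1\le r\le q$. Consequently
\[
\lim_{q\to\infty}\ \limsup_{T\to\infty}\ \frac1{\varphi(q)}\sum_{(r,q)=1}\frac{N_0(T;1,r/q)}{N(T;1,r/q)}=0 .
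\]

(2) If $q$ is prime, then \eqref{small} fails for at most $q^{1-\kappa\ep^2}$ residues $r$, where $\kappa>0$ is an absolute constant.
\end{theorem}

The set of exceptional $r$ may depend on $T$. The analytic input for both results is Theorem~\ref{thM} below.

\medskip
\noindent{\bf Remark on notation.}
We put $\sL=\log T$ and $\ell=\log\log T$. The variable $t$ is uniformly distributed in $[T,2T]$, with probability $\Prob$ and expectation $\E$. {\em With high probability} means with probability $1-o(1)$. We use the local coordinate $z=x+iy$ given by
\[
s=\tfrac12+it+z/\sL ,
\]
so that the critical line is $x=0$. The symbol $o(1)$ refers to $T\to\infty$ with everything else fixed. Implied constants may depend on all fixed data unless they are called absolute.

\section{Mollified moments and the ranking of $L$-functions}\label{sec3}

\subsection{Mollifiers and the ranking}
Fix $0<\theta_0<\theta_1<\frac12$ and a smooth real function $\varrho$ on $[0,\infty)$, equal to $1$ on $[0,\theta_0]$ and to $0$ on $[\theta_1,\infty)$. Put
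\[
v(x):=\int_0^1e^{-2xw}\,dw\int_0^\infty\varrho'(u)^2e^{-2xu}\,du .
\]
If $-\varrho'$ is close to a multiple of $e^{-3u}$ on $[0,\frac12]$, then $v(-\frac32)$ is close to $(e^3-1)/(1-e^{-3/2})=24.56\ldots$. We fix $\theta_0,\theta_1,\varrho$ once and for all so that $v(-\frac32)<25$. The function $v$ is decreasing, and
\begin{equation}\label{vb}
v(x)\ll e^{-2\theta_0x},\qquad v(-x)\ll e^{3x}\qquad(x\ge0).
\end{equation}

Let $\sX$ be a fixed set of $J$ primitive characters $\chi$ whose conductors $q_\chi$ divide $Q$. The trivial character is allowed. For $\chi\in\sX$ and nonempty $S\subset\sX$ define
\[
M(s,\chi):=\sum_h\frac{\mu(h)\chi(h)}{h^s}\varrho\Big(\frac{\log h}{\sL}\Big),\quad
G_\chi(z):=L(s,\chi)M(s,\chi),\quad G_S:=\frac1{|S|}\sum_{\chi\in S}G_\chi .
\]
With $T_0:=T^{1/\ell^2}$, put
\[
P_\chi:=\sum_{10Q<p\le T_0}\chi(p)p^{-1/2-it},\qquad V:=\big(\sqrt{2/\ell}\,\re P_\chi\big)_{\chi\in\sX}\in\RR^J .
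\]
The {\em ranking} at $t$ is the list $\chi_1,\dots,\chi_J$ of $\sX$ in order of decreasing $\re P_\chi$. Ties occur only on a null set.

\begin{theorem}\label{thM} {\em (Mollified Moments Conditioned on the Ranking)}

(1) Each of the $J!$ rankings has probability $1/J!+o(1)$.

(2) Let $S\subset\sX$ be a set of $d$ characters which depends on $t$ only through the ranking. Then, uniformly for $z$ in compact sets,
\[
\E|G_S(z)-1|^2\le\frac{v(x)}d+o(1),\qquad \E|G_S(z)|^2\le1+\frac{v(x)}d+o(1).
\]
\end{theorem}

\subsection{A twisted mean value}
Fix a smooth $\Phi\ge\one_{[1,2]}$ with compact support in $(0,\infty)$. Write $|\Phi|=\int\Phi$ and $\E_\Phi f=T^{-1}\int\Phi(t/T)f(t)\,dt$. Let $\chi,\psi\in\sX$. The character $\eta=\chi\bar\psi$ is principal exactly when $\chi=\psi$. Let $\alpha,\beta\ll1/\sL$ satisfy $|\alpha+\beta|\gg1/\sL$, and put
\[
\mathbf L:=L(\tfrac12+\alpha+it,\chi)\,L(\tfrac12+\beta-it,\bar\psi).
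\]
For a positive rational $\nu=h/k$ in lowest terms define
\[
\Lambda(\nu):=\frac{\chi(k)\bar\psi(h)}{k^{1/2+\alpha}h^{1/2+\beta}},\qquad
\Lambda^*(\nu):=\frac{\psi(k)\bar\chi(h)}{k^{1/2-\beta}h^{1/2-\alpha}} .
\]
The following lemma is the version for two characters of the twisted moment formula in \cite{Yo}.

\begin{lemma}\label{lemtw}
For fixed $\ep>0$ and $hk\le T^{1-\ep}$,
\begin{multline*}
\E_\Phi[\nu^{-it}\mathbf L]=|\Phi|\,L(1+\alpha+\beta,\eta)\Lambda(\nu)
+\Phi^*L(1-\alpha-\beta,\bar\eta)\Lambda^*(\nu q_\chi/q_\psi)\\+O\big(\sL^2(hkT)^{-1/4}\big).
\end{multline*}
Here $\Phi^*=O(1)$ is independent of $\nu$, and $\Phi^*=|\Phi|T^{-\alpha-\beta}+o(1)$ if $\chi=\psi$.
\end{lemma}

\begin{proof}
The functional equations give
\[
\mathbf L=(q_\chi/q_\psi)^{-it}X(t)\,L(\tfrac12-\beta+it,\psi)L(\tfrac12-\alpha-it,\bar\chi).
\]
By Stirling's formula $X^{(j)}(t)\ll T^{-j}$, and $X(t)=T^{-\alpha-\beta}+o(1)$ if $\chi=\psi$. Put $\Phi^*=\E_\Phi X$.

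Apply the approximate functional equation \cite[Thm.~5.3]{IK} to the product $\mathbf L$, with the even test function $H(w)=e^{w^2}(1-4w^2/(\alpha+\beta)^2)$. Up to $O(T^{-A})$, for any $A$, it writes $\mathbf L$ as the sum of
\[
\sum_{m,n}\frac{\chi(m)\bar\psi(n)\,W(mn,t)}{m^{1/2+\alpha+it}n^{1/2+\beta-it}},\qquad
W(\xi,t)=\frac1{2\pi i}\int_{(1)}\gamma(w,t)\,\xi^{-w}H(w)\frac{dw}w,
\]
and $(q_\chi/q_\psi)^{-it}X(t)$ times the same expression for $(\psi,\chi,-\beta,-\alpha)$. Here $\gamma(w,t)$ is a quotient of gamma factors with $\gamma(0,t)=1$. For $-\frac14\le\re w\le A$ it is holomorphic and $\ll T^{\re w}e^{O(|w|)}$. Moreover $\partial_t^jW\ll\sL^2T^{-j}(1+\xi/T)^{-A}$.

We may therefore assume $mn\le T^{1+\ep/2}$. If $hm\ne kn$, then $|\log(hm/kn)|\gg(hkmn)^{-1/2}\ge T^{-1+\ep/4}$, and repeated integration by parts in $t$ shows that these terms are negligible. The terms with $hm=kn$ give the $\E_\Phi$-average of
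\[
\frac{\Lambda(\nu)}{2\pi i}\int_{(1)}\gamma(w,t)(hk)^{-w}L(1+\alpha+\beta+2w,\eta)H(w)\frac{dw}w .
\]
Move the contour to $\re w=-\frac14$. A zero of $H$ cancels the possible pole of the $L$-function. The residue at $w=0$ is the first main term, and the new integral is within the stated error. The second sum is treated in the same way, with $\nu q_\chi/q_\psi$ in place of $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thM}}
Let $\mathcal N$ be a standard Gaussian vector in $\RR^J$, let $\Pi$ be a fixed polynomial on $\RR^J$, and let $\overline\Pi$ be the mean of $\Pi(\mathcal N)$. We shall prove that, uniformly for $z$ in compact sets,
\begin{align}
\E_\Phi[\Pi(V)],\ \ \E_\Phi[\Pi(V)G_\chi(z)]&\longrightarrow|\Phi|\,\overline\Pi,\label{m1}\\
\E_\Phi[\Pi(V)G_\chi(z)\overline{G_\psi(z)}]&\longrightarrow|\Phi|\,\overline\Pi\,\big(1+\one_{\chi=\psi}\,v(x)\big).\label{m2}
\end{align}
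These limits imply the theorem. Indeed, take a fixed set $S$ of size $d$, take $\lambda\in\{0,1\}$, and let $z$ vary with $T$ along a convergent sequence. The positive measures $B\mapsto\E_\Phi[\one_{V\in B}|G_S(z)-\lambda|^2]$ have moments converging to those of $|\Phi|(1-\lambda+v(x)/d)$ times the law of $\mathcal N$. So they converge weakly to that measure. A given ranking corresponds to a cone of Gaussian measure $1/J!$ with null boundary. Apply this to each cone, with the set $S$ belonging to it. Then sum over the cones and let $|\Phi|\to1$. This gives (2). The same argument without the factor $|G_S-\lambda|^2$ shows that $V$ converges in law to $\mathcal N$, which gives (1).

\medskip
\noindent{\em Step 1: Euler products.}
Call a finite sum $b=\sum b_\nu\nu^{-it}$ {\em short} if it involves only primes $p\le T_0$, and if $\sum|b_\nu|$ and the numerators and denominators of all $\nu$ are $T^{o(1)}$. For example, $\Pi(V)$ is short. Let $\omega_p$ be independent and uniform on the unit circle, with expectation $\EE$. Under $\EE$ we replace each $p^{-it}$ by $\omega_p$. Expanding geometric series gives
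\[
\Lambda(\nu)=\prod_p\EE\big[\omega_p^{\operatorname{ord}_p\nu}\Delta_p\big],\qquad
\Delta_p:=\frac{1-\eta(p)p^{-1-\alpha-\beta}}{(1-\chi(p)\omega_pp^{-1/2-\alpha})(1-\bar\psi(p)\bar\omega_pp^{-1/2-\beta})}.
\]
Likewise $\Lambda^*$ corresponds to $\Delta_p^*$, obtained by replacing $(\chi,\psi,\alpha,\beta)$ with $(\psi,\chi,-\beta,-\alpha)$.

Take $\alpha=z_1/\sL$ and $\beta=z_2/\sL$, where $|z_1|=R$ and $|z_2|=2R$, and put $Z=z_1+z_2$. Extend $\varrho$ to a smooth function of compact support on $\RR$. Fourier inversion gives
\[
\varrho(u)=\int_\RR e^{-uw}\hat\varrho(\xi)\,d\xi,\qquad w=6R+1+i\xi,
\]
with $\hat\varrho$ a Schwartz function. Use this in both mollifiers, with variables $w,w'$, and put
\[
u_1=\alpha+w/\sL,\qquad u_2=\beta+w'/\sL,\qquad \Xi=2+|\xi|+|\xi'|.
\]
Define
\[
\Theta_p:=(1-\chi(p)\omega_pp^{-1/2-u_1})(1-\bar\psi(p)\bar\omega_pp^{-1/2-u_2})\,\Delta_p ,
\]
\[
I(b):=\EE\Big[b\prod_{p\le T_0}\Theta_p\Big]\prod_{p>T_0}\EE\Theta_p .
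\]
Define $\Theta_p^*$ and $I^*(b)$ in the same way, with $\omega_p^{\operatorname{ord}_p(q_\chi/q_\psi)}\Delta_p^*$ in place of $\Delta_p$. Directly from the definitions,
\begin{align}
\EE\Theta_p&=1-\eta(p)\big(p^{-1-u_1-\beta}+p^{-1-u_2-\alpha}-p^{-1-u_1-u_2}\big),\label{th1}\\
\EE\Theta_p^*&=1-p^{-1-u_1+\alpha}-p^{-1-u_2+\beta}+\eta(p)p^{-1-u_1-u_2}\qquad(p\nmid Q).\label{th2}
\end{align}
All the powers of $p$ here have modulus at most $p^{-1-1/\sL}$. So the products converge absolutely, and $I(1),I^*(1)\ll\sL^3$.

For short $b$, Lemma~\ref{lemtw} now gives
\begin{multline}\label{master}
\E_\Phi\big[b\,\mathbf L\,M(\tfrac12+\alpha+it,\chi)M(\tfrac12+\beta-it,\bar\psi)\big]\\
=\iint\Big(|\Phi|L(1+\alpha+\beta,\eta)I(b)+\Phi^*L(1-\alpha-\beta,\bar\eta)I^*(b)\Big)\hat\varrho(\xi)\hat\varrho(\xi')\,d\xi\,d\xi'+o(1).
\end{multline}
Indeed the error terms add up to at most
\[
T^{-1/4+o(1)}\sum_{h,k\le T^{\theta_1}}(hk)^{-3/4}(h,k)^{1/2}\ll T^{\theta_1/2-1/4+o(1)}=o(1).
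\]

\medskip
\noindent{\em Step 2: Separating the ranking.}
Write $V=\sum V_p$, the sum being over $10Q<p\le T_0$, and let $\lambda\in\CC^J$ be bounded. For such $p$ we have $\Theta_p=1+l_p+O(1/p)$, where $l_p$ is a linear form in $\omega_p,\bar\omega_p$. Let $\|l_p\|\ll p^{-1/2}$ be its maximum modulus. Since $V_p\ll(\ell p)^{-1/2}$ has mean zero,
\[
\EE[e^{\lambda\cdot V_p}\Theta_p]=\EE\Theta_p+\tfrac12\EE(\lambda\cdot V_p)^2+O\big(\ell^{-1/2}(\|l_p\|p^{-1/2}+p^{-3/2})\big).
\]
We have $|\EE\Theta_p-1|\le3/p$. Also $\sum_p\EE(\lambda\cdot V_p)^2=\lambda\cdot\lambda+o(1)$, by Mertens' theorem for characters. Hence
\begin{equation}\label{sep}
I(e^{\lambda\cdot V})=I(1)\exp\Big(\tfrac12\lambda\cdot\lambda+o(1)+O\Big(\ell^{-1/2}\sum_p\|l_p\|p^{-1/2}\Big)\Big).
\end{equation}
The same holds for $I^*$.

The $O$-term in \eqref{sep} is always $O(\sqrt\ell)$. For $I$, and for $I^*$ when $\chi=\psi$, the linear terms nearly cancel:
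\[
\|l_p\|\ll p^{-1/2}\min(1,\Xi\log p/\sL).
\]
In these cases the $O$-term is $O(\ell^{-1/2}\log\Xi)$. Cauchy's formula in $\lambda$ then gives
\[
I(\Pi(V))=I(1)\,(\overline\Pi+o(1))
\]
for fixed $\xi,\xi'$, and $I(\Pi(V))\ll|I(1)|\,\Xi$ uniformly; likewise for $I^*$ when $\chi=\psi$. In the remaining case $I^*(\Pi(V))\ll|I^*(1)|e^{O(\sqrt\ell)}$.

\medskip
\noindent{\em Step 3: Evaluation.}
Take $b=\Pi(V)$ in \eqref{master}. The integrand is at most $\sL^{O(1)}|\hat\varrho(\xi)\hat\varrho(\xi')|$, so the range $\Xi>\sqrt\sL$ is negligible. In the remaining range all shifts are $o(1)$, and \eqref{th1} gives
\[
I(1)=(1+o(1))\frac{L(1+u_1+u_2,\eta)}{L(1+u_1+\beta,\eta)L(1+u_2+\alpha,\eta)} .
\]
This is because the quotient of the two Euler products converges uniformly for small shifts and equals $1$ when they vanish.

Suppose $\chi\ne\psi$. Then $L(1+\alpha+\beta,\eta)I(1)\to1$, since $L(1,\eta)\neq0$. By \eqref{th2},
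\[
I^*(1)\ll|\zeta(1+w/\sL)\zeta(1+w'/\sL)|^{-1}\ll\Xi^2\sL^{-2},
\]
so the second term of \eqref{master} is $o(1)$. As $\int\hat\varrho=\varrho(0)=1$, the limit of \eqref{master} is $|\Phi|\overline\Pi$.

Suppose $\chi=\psi$. Each $L$-function is now asymptotic to its polar part, and $I^*$ is $I$ with $(\alpha,\beta)$ replaced by $(-\beta,-\alpha)$ and $u_1,u_2$ unchanged. The bracket in \eqref{master} is $\ll\Xi^3$, and it tends to $|\Phi|\overline\Pi$ times
\[
\frac{(Z+w)(Z+w')-e^{-Z}ww'}{Z(Z+w+w')}=1+\frac{1-e^{-Z}}Z\,ww'\int_0^\infty e^{-(Z+w+w')u}\,du .
\]
Integration against $\hat\varrho(\xi)\hat\varrho(\xi')$ gives $1+v(Z/2)$.

The left side of \eqref{master} and these limits are holomorphic in $(z_1,z_2)$. By the maximum principle the convergence is uniform on $|z_1|\le R$, $|z_2|\le2R$. Taking $z_1=z$ and $z_2=\bar z$ proves \eqref{m2}.

\medskip
\noindent{\em Step 4: First moments.}
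For short $b$, integration by parts gives $\E_\Phi b=|\Phi|\EE b+o(1)$. Step 2 with $\Theta_p=1$ then gives the first limit in \eqref{m1}. For the second, use
\[
L(s,\chi)=\sum_n\chi(n)n^{-s}e^{-n/T^3}+O(T^{-1}),
\]
which follows by Mellin inversion. Since $\varrho=1$ on $[0,\theta_0]$, the coefficient of $m^{-s}$ in the product of this series with $M(s,\chi)$ is $\one_{m=1}+O(T^{-2})$ for $m\le T^{\theta_0}$. For larger $m$, every frequency $\log(m\nu)$ in the product with $b$ exceeds $1$, so these terms are negligible. Thus $\E_\Phi[bG_\chi]=\E_\Phi b+o(1)$. This completes the proof. \qed

\subsection{The ranking orders the $L$-functions by size}
Put $\delta_T:=\exp(-\ell^{1/4})$.

\begin{lemma}\label{lemdom}
Fix $R$. With high probability, for all $|z|\le R$,
\begin{equation}\label{dom}
|M(s,\chi_i)L(s,\chi_j)|\le\delta_T\qquad(1\le i<j\le J),
\end{equation}
and $|L(s,\chi)|,\,|M(s,\chi)|\le\sL^2$ for all $\chi\in\sX$.
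\end{lemma}

\begin{proof}
With high probability all $|P_\chi|\le\ell$, because $\E|P_\chi|^2\ll\ell$. With high probability the numbers $\re P_\chi$ are at least $\ell^{1/3}$ apart, because $V$ converges in law to $\mathcal N$. So it suffices to show that for $P=P_\chi$, with high probability,
\begin{equation}\label{supb}
\sup_{|z|\le R}|L(s,\chi)e^{-P}|+\sup_{|z|\le R}|M(s,\chi)e^{P}|\le\exp(\ell^{1/4}).
\end{equation}
Let $K=\lceil\ell^{3/2}\rceil$ and $e_K(w)=\sum_{k\le K}w^k/k!$. Then $e_K(\pm P)\sim e^{\pm P}$ when $|P|\le\ell$. By subharmonicity and Markov's inequality, \eqref{supb} will follow from
\begin{equation}\label{twom}
\E|L(s,\chi)e_K(-P)|^2+\E|M(s,\chi)e_K(P)|^2\ll\ell^2\qquad(|z|\le R+1).
\end{equation}

In the random model $\EE|P|^{2j}\le j!\,\ell^j$. So the $L^4$ norm of $e_K(\pm P)-e^{\pm P}$ is at most $\sum_{k>K}(2e^2\ell/k)^{k/2}$, which is $O(\sL^{-A})$ for every $A$. The $L^4$ norms of $e^{\pm P}$, of $\prod_{p\le T_0}\Delta_p$ and of the mollifier are $\sL^{O(1)}$. Under $\EE$ we may therefore replace $e_K$ by the exponential.

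The sum $|e_K(-P)|^2$ is short. Take $\chi=\psi$ and let $z_1,z_2$ lie on two circles as in Step 1. Lemma~\ref{lemtw} gives
\[
\E_\Phi\big[|e_K(-P)|^2\mathbf L\big]\ll1+\sL\,\Big|\EE\Big[e^{-2\re P}\prod_{p\le T_0}\Delta_p\Big]\Big|+\sL\,\Big|\EE\Big[e^{-2\re P}\prod_{p\le T_0}\Delta_p^*\Big]\Big| .
\]
Both expectations factor over the primes, and for $p>10Q$ each local factor is
\[
1-\frac1p+O\Big(\frac{\log p}{p\sL}+p^{-3/2}\Big).
\]
So the right side is $\ll\sL/\log T_0=\ell^2$. The maximum principle in $(z_1,z_2)$ gives the first bound in \eqref{twom}.

The product $M(s,\chi)e_K(P)$ is a Dirichlet polynomial of length less than $T$, so its mean square is $\ll$ its mean square in the model. There the mollifier equals
\[
\int\prod_p(1-\chi(p)\omega_pp^{-1/2-u_1})\,\hat\varrho(\xi)\,d\xi,
\]
with $u_1=(z+w)/\sL$ and $\re w$ large enough that $\re u_1\ge1/\sL$. The mean square of $e^P$ times this Euler product is
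\[
\ll\prod_{p\le T_0}\Big(1+O\Big(\frac{|1-p^{-u_1}|^2}p+p^{-3/2}\Big)\Big)\prod_{p>T_0}(1+p^{-1-2/\sL})\ll(2+|\xi|)^{O(1)}\ell^2 .
\]
Minkowski's inequality gives the second bound in \eqref{twom}.
\end{proof}

\section{Zeros above exceptional sets}\label{sec4}

\subsection{The dominant term}
Let $a$ and $c=r/q$ be rational, with $(r,q)=1$. Then $\zeta(s,a,c)=q^sF(s)$, where $F(s)=\sum_{m\ge1}A(m)m^{-s}$ and
\[
A(m)=e^{2\pi ia(m-r)/q}\ \ \text{if }m\equiv r\ (\mathrm{mod}\ q),\qquad A(m)=0\ \ \text{otherwise}.
\]
The function $A$ is periodic on $\ZZ$, say with period $Q$. Sort the terms by the value of $(m,Q)$, expand in characters, and pass to primitive characters. This gives
\begin{equation}\label{dec}
F(s)=\sum_{\chi\in\sX}D_\chi(s)L(s,\chi),
\end{equation}
with $\sX$ as in Section~\ref{sec3} and nonzero Dirichlet polynomials $D_\chi$. The even characters give the even part of $A$, and the odd characters give the odd part.

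By an {\em exponential polynomial} we mean a finite sum $D(s)=\sum c_\nu\nu^{-s}$ over positive rationals $\nu$. If $D\not\equiv0$ and $R$ is fixed, then with high probability
\begin{equation}\label{lower}
|D(s)|\ge2\delta_T^{1/2}\qquad(|z|\le R).
\end{equation}
Indeed, by the Kronecker--Weyl theorem the limiting distribution of $D(\frac12+it)$ is that of a nonzero trigonometric polynomial on a torus, which has no atom at $0$. Moreover $D$ varies by $O(1/\sL)$ on the disc. Combining \eqref{dom}, \eqref{dec} and \eqref{lower}, we have with high probability
\begin{equation}\label{top}
\frac{F(s)M(s,\chi_1)}{D_{\chi_1}(s)}=G_{\chi_1}(z)+O(\delta_T^{1/2})\qquad(|z|\le R).
\end{equation}

\subsection{Uniform integrability}
We need to know that a small set of heights cannot carry many zeros of $F$. We use two theorems due to Selberg \cite{Se46} for $\zeta(s)$ and to Fujii \cite{Fu1} for a fixed primitive character $\chi$. Let $S(t,\chi)=\frac1\pi\arg L(\frac12+it,\chi)$, and let $N(\sigma,T,\chi)$ count the zeros with $\beta>\sigma$ and $0<\gamma\le T$. Then, for some $\kappa_0>0$,
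\begin{align}
\E|S(t+h,\chi)-S(t,\chi)|^2&\ll\log(2+h\sL)&&(0<h\le1),\label{fuj1}\\
N(\sigma,T,\chi)&\ll T^{1-\kappa_0(\sigma-1/2)}\sL&&(\sigma\ge\tfrac12).\label{fuj2}
\end{align}

Let $n(t)$ count the zeros of $F$ with $-1\le\beta\le2$ and $t<\gamma\le t+1/\sL$. By \eqref{RvM} we have $n(t)\ll\sL$ and $\E n=\frac1{2\pi}+o(1)$.

\begin{lemma}\label{lemUI}
For each $\ep>0$ there is $\delta>0$ such that, for all large $T$, every event $E$ with $\Prob(E)\le\delta$ satisfies $\E[\one_En]\le\ep$.
\end{lemma}

\begin{proof}
Put $n_H(t)=\sum_{0\le h<H}n(t+h/\sL)$. We claim that for a suitable fixed $H$ and all large $T$,
\begin{equation}\label{claim}
\Prob\big(n_H<(1-\ep)H/2\pi\big)\le\ep .
\end{equation}
For $0\le\rho<1$ let $B_\rho$ be the rectangle $|x|\le\sqrt H+\rho$, $1-\rho\le y\le H-1+\rho$. By \eqref{fuj1}, the number of zeros of $L(s,\chi)$ with $1\le y\le H-1$ differs from $H/2\pi$ by $O(\sqrt{\log H})$ in mean square. By \eqref{fuj2} and the functional equation, the mean number of these with $|x|>\sqrt H$ is $O(He^{-\kappa_0\sqrt H})$. So for large $H$, outside probability $\ep/3$, every $L(s,\chi)$ with $\chi\in\sX$ has at least $(1-\ep)H/2\pi$ zeros in $B_0$.

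By Theorem~\ref{thM}, \eqref{vb} and subharmonicity, there are $x_0>0$, $R>x_0+2H$ and $K$ such that, outside probability $\ep/3$,
\[
|G_{\chi_1}(x_0)|\ge\tfrac12,\qquad \sup_{|z|\le R}|G_{\chi_1}|\le K .
\]
The holomorphic functions satisfying these two conditions form a normal family, and none of its limits vanishes identically. The contours $\partial B_\rho$ are disjoint, so each limit is free of zeros on all but finitely many of them. By compactness there is $c_0>0$ such that each member of the family has modulus at least $c_0$ on $\partial B_\rho$ for some $\rho$.

On that contour \eqref{top} gives $|F/D_{\chi_1}-L(s,\chi_1)|<|L(s,\chi_1)|$. By Rouch\'e's theorem $F$ has as many zeros in $B_\rho$ as $L(s,\chi_1)$. This proves \eqref{claim}.

Since $\E n_H=H/2\pi+o(1)$, it follows that every event $E'$ satisfies
\[
\E[\one_{E'}n_H]\le\frac H{2\pi}\big(2\ep+\Prob(E')\big)+o(1).
\]
Take $E'=[T,2T]\cap\bigcup_{0\le h<H}(E-h/\sL)$. Then $\Prob(E')\le H\delta$ and $H\,\E[\one_En]\le\E[\one_{E'}n_H]+o(1)$. So $\delta=\ep/H$ has the required property.
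\end{proof}

\section{Individual parameters}\label{sec5}

In this section we prove Theorem~\ref{thA}. We first check that $\sX$ contains characters of both parities. Otherwise $A$ is even or odd. Then $-r\equiv r\pmod q$, so $c\in\{\frac12,1\}$. The relation $A(-m)=\pm A(m)$ at $m=r+qn$ reads $e^{-2\pi ia(n+2c)}=\pm e^{2\pi ian}$. As this holds for all $n$, also $a\in\{\frac12,1\}$, contrary to hypothesis.

\subsection{A second function vanishing at the critical zeros}
Write $f^\#(s)=\overline{f(1-\bar s)}$. A zero of $F$ on the critical line is a zero of $F^\#$ of the same multiplicity. The functional equation has the form
\begin{equation}\label{FE}
L(1-s,\bar\chi)=Y_\chi(s)L(s,\chi),\qquad Y_\chi(s)=\epsilon_\chi\,q_\chi^{s-1/2}\,\iota(s)^{\mathfrak a(\chi)}\,Y(s).
\end{equation}
Here $|\epsilon_\chi|=1$ and $\chi(-1)=(-1)^{\mathfrak a(\chi)}$ with $\mathfrak a(\chi)\in\{0,1\}$. The factor $Y(s)=\zeta(1-s)/\zeta(s)$ is holomorphic and nonzero in the upper half-plane, and $\iota(s)=-i\tan(\pi s/2)$. On our discs $\iota=1+O(e^{-T})$, but $\iota$ never equals $1$. Thus
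\[
F^\#=Y\sum_{\chi\in\sX}\iota^{\mathfrak a(\chi)}\widetilde D_\chi\,L(s,\chi),\qquad
\widetilde D_\chi:=\epsilon_\chi q_\chi^{s-1/2}D_\chi^\#,
\]
and each $\widetilde D_\chi$ is a nonzero exponential polynomial. Call $\chi$ and $\psi$ {\em equivalent} if $\widetilde D_\chi/D_\chi\equiv\widetilde D_\psi/D_\psi$.

\begin{lemma}\label{lemU}
There is a two-element set $S\subset\sX$, determined by the ranking, with the following property. For fixed $R$, with high probability there is a holomorphic function
\[
U(z)=G_S(z)+O(\delta_T^{1/2})\qquad(|z|\le R)
\]
which vanishes at each zero of $F$ with $x=0$, $|y|<R$, to at least the same order.
\end{lemma}

\begin{proof}
We work on the event where Lemma~\ref{lemdom} holds and \eqref{lower} holds for the finitely many nonzero exponential polynomials that occur. We shall find $\psi\ne\chi_1$ and a function $B=\sum C_\chi(s)L(s,\chi)$ which vanishes at the critical zeros of $F$ to at least the same order, with
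\begin{equation}\label{second}
B(s)M(s,\psi)/C_\psi(s)=G_\psi(z)+O(\delta_T^{1/2}).
\end{equation}
Then $S=\{\chi_1,\psi\}$ will do, with $U$ the mean of the left sides of \eqref{top} and \eqref{second}.

Suppose first that there are at least two equivalence classes. Let $\psi$ be the highest ranked character not equivalent to $\chi_1$, and put $B=D_{\chi_1}F^\#/Y-\widetilde D_{\chi_1}F$. Its coefficients are
\[
C_\chi=D_{\chi_1}\widetilde D_\chi-\widetilde D_{\chi_1}D_\chi+O(e^{-T}).
\]
Every $\chi$ ranked above $\psi$ is equivalent to $\chi_1$, so it has $C_\chi=O(e^{-T})$. Also $|C_\psi|\ge\delta_T^{1/2}$ by \eqref{lower}. So Lemma~\ref{lemdom} gives \eqref{second}.

Suppose next that there is one class, so that $\widetilde D_\chi=\varpi D_\chi$ for all $\chi$. The function $\varpi$ is holomorphic and nonzero on the disc, by \eqref{lower}. Write $F=F_0+F_1$, splitting \eqref{dec} by parity. Then
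\[
F^\#/(Y\varpi)-F=(\iota-1)F_1 .
\]
So both $F_0$ and $F_1$ vanish at the critical zeros of $F$ to at least the same order. Let $B$ be the one whose parity is opposite to that of $\chi_1$, and let $\psi$ be the highest ranked character in it. Again Lemma~\ref{lemdom} gives \eqref{second}.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
Let $\ep>0$ be small, and take $\delta$ from Lemma~\ref{lemUI}. Choose $x_0\ge3$ so large that $16v(x_0)/\ep^2<\delta/2$. The Green function of the half-plane $x>-\frac32$ with pole at $x_0$ satisfies
\[
g_\infty(iy)=\frac12\log\frac{(x_0+3)^2+y^2}{x_0^2+y^2},\qquad\int_\RR g_\infty(iy)\,dy=3\pi .
\]
Choose a disc $\mathcal D$ in this half-plane, containing $x_0$, so large that its Green function $g$ with pole at $x_0$ satisfies $\int g(iy)\,dy\ge3\pi-\ep$. Here $g$ is extended by zero. Let $\mathfrak m$ be the harmonic measure on $\partial\mathcal D$ seen from $x_0$. Choose $R$ so that $|z|<R$ contains $\overline{\mathcal D}$.

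Put $\Sigma(t)=\sum g(i(\gamma-t)\sL)$, summed over the zeros $\frac12+i\gamma$ of $F$. Then
\begin{equation}\label{sig}
\E\Sigma\ge(3\pi-\ep)\,\frac{N_0(2T;a,c)-N_0(T;a,c)}{T\sL}-o(1).
\end{equation}
Let $E$ be the event that Lemma~\ref{lemU} holds and $|G_S(x_0)-1|\le\ep/2$. By Theorem~\ref{thM}, $\Prob(E^c)\le\delta$ for large $T$. On $E$ we have $|U(x_0)|\ge1-\ep$, and the Poisson--Jensen formula gives
\[
\Sigma\le\int\log|U|\,d\mathfrak m-\log|U(x_0)|\le\frac12\log\int|U|^2\,d\mathfrak m-\log(1-\ep).
\]
Since $x\ge-\frac32$ on $\partial\mathcal D$, Theorem~\ref{thM} with $d=2$ gives
\[
\E\Big[\one_E\int|U|^2\,d\mathfrak m\Big]\le1+\tfrac12v(-\tfrac32)+o(1)<\tfrac{27}2 .
\]
The logarithm is concave, and $p\log(27/2p)$ is increasing for $0<p\le1$. Therefore
\[
\E[\one_E\Sigma]\le\tfrac12\log\tfrac{27}2-\log(1-\ep).
\]

To treat $E^c$, put $g_h=\sup_{h\le y\le h+1}g(iy)$ for $h\in\ZZ$. Only finitely many $g_h$ are nonzero, and $\sum g_h\le3\pi+2g_\infty(0)\le12$. We have $\Sigma(t)\le\sum_hg_h\,n(t+h/\sL)$. Lemma~\ref{lemUI}, applied to the translates of $E^c$, gives $\E[\one_{E^c}\Sigma]\le12\ep+o(1)$.

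Insert both bounds in \eqref{sig} and let $\ep\to0$. We obtain
\[
N_0(2T;a,c)-N_0(T;a,c)\le\Big(\frac13\log\frac{27}2+o(1)\Big)\frac{T\sL}{2\pi}.
\]
Summing over dyadic intervals and using \eqref{RvM} proves the theorem, since $\frac13\log\frac{27}2=0.8675\ldots$. \qed

\section{Almost all Hurwitz parameters}\label{sec6}

In this section we prove Theorem~\ref{thB}. Now $Q=q$, and $\sX$ consists of the $\varphi(q)$ primitive characters inducing the characters modulo $q$. We have
\begin{equation}\label{hur}
\begin{gathered}
F_r(s):=\varphi(q)q^{-s}\zeta(s,1,r/q)=\sum_{\chi\in\sX}\bar\chi(r)E_\chi(s)L(s,\chi),\\
E_\chi(s)=\prod_{p\mid q}(1-\chi(p)p^{-s}).
\end{gathered}
\end{equation}
On our discs $|E_\chi|$ is bounded above and below in terms of $q$. The results of Section~\ref{sec4} apply to each $F_r$. The ranking and the functions $G_\chi$ do not depend on $r$.

\subsection{Curves and characters}
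Call a tuple $(\psi_1,\dots,\psi_d)$ of characters modulo $q$ {\em $B$-independent} if $\prod\psi_j^{k_j}$ is nonprincipal whenever $0<\max|k_j|\le B$.

\begin{lemma}\label{lemcurve}
There is an absolute constant $C_1$ with the following property. Let $d\ge2$ and $0<\tau<1$, and let $(\psi_1,\dots,\psi_d)$ be $B$-independent, where $B=\lceil C_1d^{3/2}/\tau\rceil$. Let $\phi_1,\dots,\phi_d$ be real, and let $\mathbf u(y)=(u_1(y),\dots,u_d(y))$ be a curve of length $\lambda$ on the unit sphere of $\RR^d$. Then the proportion of reduced residues $r$ such that
\[
\Big|\sum_{j=1}^d\bar\psi_j(r)e^{i\phi_j}u_j(y)\Big|\le\tau\quad\text{for some }y
\]
is $O(d^{5/2}(1+\lambda)\tau^{1/2})$, with an absolute constant.
\end{lemma}

\begin{proof}
We may assume $\tau\le1/(6\sqrt d)$. Define $\vartheta(r)\in(\RR/2\pi\ZZ)^d$ by $e^{i\vartheta_j(r)}=\bar\psi_j(r)e^{i\phi_j}$. For a closed subset $\mathcal A$ of this torus, let $\mathcal A^+$ be its neighbourhood of radius $\tau'=\tau/(4\sqrt d)$ in the maximum norm.

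Let $\mathcal K$ be the product of $d$ Fej\'er kernels of degree $B$. Its mass outside $[-\tau',\tau']^d$ is $O(d/B\tau')$, which is at most $\frac12$ if $C_1$ is large. So $\one_{\mathcal A}\le2\,\one_{\mathcal A^+}*\mathcal K$. By $B$-independence, the average of this trigonometric polynomial over the points $\vartheta(r)$ equals its constant term. Hence the proportion of $r$ with $\vartheta(r)\in\mathcal A$ is at most twice the Haar measure of $\mathcal A^+$.

First apply this to the set where $|\sin(\vartheta_j-\vartheta_k)|\le\tau^{1/2}$ for some $j\ne k$. It accounts for a proportion $O(d^2\tau^{1/2})$ of the residues.

Next choose $O(1+\lambda\sqrt d/\tau)$ points $\mathbf u$ on the curve so that each point of the curve is within $\tau/\sqrt d$ of one of them. For each remaining $r$ to be counted, $\vartheta(r)$ lies in one of the sets
\[
\mathcal A_{\mathbf u}=\Big\{\vartheta:\ \Big|\sum_ju_je^{i\vartheta_j}\Big|\le2\tau,\quad|\sin(\vartheta_j-\vartheta_k)|\ge\tau^{1/2}\ \text{ for all }j\ne k\Big\}.
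\]
On $\mathcal A_{\mathbf u}^+$ the same inequalities hold with $3\tau$ and $\frac12\tau^{1/2}$. Suppose this set is nonempty, and let $u_1,u_2$ be the coordinates of largest and second largest modulus. Then $|u_1|\ge d^{-1/2}$. As $3\tau\le\frac12d^{-1/2}$, also $|u_2|\ge\frac12d^{-3/2}$.

Fix $\vartheta_3,\dots,\vartheta_d$. On the corresponding slice of $\mathcal A_{\mathbf u}^+$, the map $(\vartheta_1,\vartheta_2)\mapsto u_1e^{i\vartheta_1}+u_2e^{i\vartheta_2}$ is at most two-to-one. Its Jacobian there is
\[
|u_1u_2\sin(\vartheta_1-\vartheta_2)|\ge\tau^{1/2}/(4d^2),
\]
and its image lies in a disc of radius $3\tau$. So $\mathcal A_{\mathbf u}^+$ has measure $O(d^2\tau^{3/2})$. Summing over the points $\mathbf u$ gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
Fix $q$, an integer $2\le d<\varphi(q)$, and $\tau,B$ as in Lemma~\ref{lemcurve}. Let $p_B$ be the proportion of ordered $d$-tuples of distinct characters modulo $q$ which are not $B$-independent. Let $S=\{\chi_1,\dots,\chi_d\}$ and $G=G_{\chi_1}$. Let $n_r(t)$ count the zeros of $F_r$ with $x=0$ and $0<y\le1$. In this proof the constants in $\ll$ are absolute, and the estimates hold once $T$ is large in terms of all the other parameters.

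\medskip
\noindent{\em Step 1: A majorant independent of $r$.}
Put $x_j=2^{j+2}$, fix a large integer $j_0$, and take $R=4x_{j_0}$. Let $E$ be the event that \eqref{dom} holds, that \eqref{top} holds for every $F_r$, and that $|G(x_j)|\ge\frac12$ for some $0\le j\le j_0$. On $E$ let $j(t)$ be the least such $j$. Theorem~\ref{thM} gives $\Prob(E^c)\le4v(x_{j_0})+o(1)$. Define
\[
K_j=1+\sup_{|z|\le3x_j}|G(z)|,\qquad n^*=2\log(4K_{j(t)})\quad\text{on }E .
\]
If $f$ is holomorphic with $|f|\le K_j$ on $|z|\le3x_j$, then Jensen's formula on $|z-x_j|\le2x_j$ gives
\begin{equation}\label{jen}
\#\{\text{zeros of $f$ on the segment }[0,i]\}\le2\log\big(K_j/|f(x_j)|\big).
\end{equation}
Applying this to the left side of \eqref{top}, we get $n_r\le n^*$ on $E$ for every $r$.

By Theorem~\ref{thM}, \eqref{vb} and subharmonicity, $\E K_j^2\le e^{O(x_j)}$ with an absolute constant. Hence $\E\log^4(4K_j)\ll x_j^4$. For $j\ge1$, the event $j(t)=j$ forces $|G(x_{j-1})-1|>\frac12$, so it has probability $\ll e^{-\theta_0x_j}$. By the Cauchy--Schwarz inequality,
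\begin{equation}\label{nstar}
\E[\one_E(n^*)^2]\ll\sum_{j\ge0}x_j^2e^{-\theta_0x_j/2}\ll1 .
\end{equation}

\medskip
\noindent{\em Step 2: Reduction to $d$ terms.}
Let $\mathcal B$ be the event that $\sup_{|z|\le1}|G_S-1|>\frac12$, or that $(\chi_1,\dots,\chi_d)$ is not $B$-independent. By Theorem~\ref{thM} and subharmonicity,
\begin{equation}\label{bad}
\Prob(\mathcal B)\ll1/d+p_B .
\end{equation}
Fix $t\in E\smallsetminus\mathcal B$. At each point $z=iy$ with $0\le y\le1$, some $\chi\in S$ has $|G_\chi(z)|\ge\frac12$. For this $\chi$ we have $L(s,\chi)\ne0$, and \eqref{dom} gives
\begin{equation}\label{tail}
|L(s,\psi)|\le2\delta_T|L(s,\chi)|\qquad\text{for all }\psi\notin S .
\end{equation}

Choose holomorphic square roots of the functions $Y_\chi$ of \eqref{FE} on $|z|\le R$. Then $Z_\chi(z):=Y_\chi(s)^{1/2}L(s,\chi)$ is real for $x=0$. By \eqref{FE}, on the disc
\[
E_\chi(s)\,Y_{\chi_1}(s)^{1/2}\,Y_\chi(s)^{-1/2}=c_\chi e^{i\phi_\chi}(1+o(1)),
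\]
where $c_\chi>0$ and $\phi_\chi\in\RR$ depend on $t$ but not on $z$ or $r$. The $c_\chi$ are bounded above and below in terms of $q$.

The real vector $(c_\chi Z_\chi(iy))_{\chi\in S}$ is nonzero for $0\le y\le1$. Let $\mathbf u(y)$ be the unit vector in its direction. If $F_r$ vanishes at $z=iy$, then \eqref{hur} and \eqref{tail} give
\begin{equation}\label{hit}
\Big|\sum_{\chi\in S}\bar\chi(r)e^{i\phi_\chi}u_\chi(y)\Big|=o(1)\le\tau .
\end{equation}

\medskip
\noindent{\em Step 3: The length of the curve.}
By Crofton's formula, the length $\lambda$ of $\mathbf u$ is $\pi$ times the mean number of zeros of $\mathbf e\cdot\mathbf u(y)$ in $[0,1]$, where $\mathbf e$ is uniform on the unit sphere. These zeros are among those of the holomorphic function $\mathbf e\cdot\mathbf f(z)$ on $[0,i]$, where
\[
\mathbf f(z):=\frac{M(s,\chi_1)}{c_{\chi_1}Y_{\chi_1}(s)^{1/2}}\big(c_\chi Z_\chi(z)\big)_{\chi\in S}=\big(G(z),o(1),\dots,o(1)\big).
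\]
The last equality follows from \eqref{dom}.

With $j=j(t)$ we have $|\mathbf e\cdot\mathbf f|\le K_j$ on $|z|\le3x_j$. Either the real or the imaginary part of $\mathbf f(x_j)$ has norm at least $\frac14$. So the mean of $\log(1/|\mathbf e\cdot\mathbf f(x_j)|)$ is at most $\log4$ plus the mean of $\log(1/|e_1|)$, which is $\ll\log d$. Hence \eqref{jen} gives
\[
\lambda\ll n^*+\log d .
\]
By \eqref{hit} and Lemma~\ref{lemcurve}, for each $t\in E\smallsetminus\mathcal B$ the proportion of $r$ with $n_r(t)>0$ is $\ll d^3\tau^{1/2}n^*$.

\medskip
\noindent{\em Step 4: Conclusion.}
Put $b_r=\E[\one_{E\smallsetminus\mathcal B}\,n^*\one_{n_r>0}]$. By Step 1,
\[
\E n_r\le\E[\one_{E^c}n_r]+\E[\one_{E\cap\mathcal B}\,n^*]+b_r .
\]
By Lemma~\ref{lemUI}, the first term is as small as we please for every $r$ once $j_0$ is large. By \eqref{nstar} and \eqref{bad}, the second is $\ll(1/d+p_B)^{1/2}$. By Step 3 and \eqref{nstar}, the average of $b_r$ over $r$ is $\ll d^3\tau^{1/2}$.

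Up to $o(1)$, the quantity $2\pi\E n_r$ is the proportion of the zeros of $F_r$ with $T<\gamma\le2T$ that lie on the line. Sum over dyadic intervals, using the convexity of $\xi\mapsto\xi_+=\max(\xi,0)$. We obtain, with an absolute constant $C_2$,
\begin{equation}\label{final}
\limsup_{T\to\infty}\frac1{\varphi(q)}\sum_{(r,q)=1}\Big(\frac{N_0(T;1,r/q)}{N(T;1,r/q)}-C_2\Big(\frac1d+p_B\Big)^{1/2}\Big)_+\le C_2d^3\tau^{1/2}.
\end{equation}
We may assume $C_2\ge1$. Given $\ep$, take $d=\lceil8C_2^2/\ep^2\rceil$. If $p_B\le1/d$, the quantity subtracted in \eqref{final} is at most $\ep/2$. So for all large $T$, the number of $r$ violating \eqref{small} is at most
\begin{equation}\label{exc}
3C_2\,\ep^{-1}d^3\tau^{1/2}\varphi(q).
\end{equation}

It remains to bound $p_B$. Let $n_q$ be the number of primes dividing $q$. For $k\ne0$, an equation $\psi^k=\psi'$ has at most $2|k|^{n_q}$ solutions $\psi$ modulo $q$. Summing over the possible exponent vectors gives
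\[
p_B\le(2B+1)^d\,\frac{2B^{n_q}}{\varphi(q)-d}.
\]
For part (1), fix $\tau$ so small in terms of $\ep$ that \eqref{exc} is at most $\ep\varphi(q)$. Then $B$ is fixed and $B^{n_q}=q^{o(1)}$ as $q\to\infty$, so $p_B\to0$. For part (2), take $\tau=q^{-1/(4d)}$. Since $n_q=1$, we have $p_B=O_d(q^{-1/2})$, and \eqref{exc} is at most $q^{1-1/(9d)}$ for large $q$. As $d\ll\ep^{-2}$, this proves the theorem. \qed

\section{Further directions}\label{sec7}

(1) Gonek's conjecture remains open for each individual parameter. By \eqref{hur}, a common zero of all the $L$-functions modulo $q$ is a zero of $\zeta(s,1,r/q)$. So even the bound $N_0(T;1,\frac13)=o(T\log T)$ would imply that $\zeta(s)$ and $L(s,\chi_{-3})$ have $o(T\log T)$ common zeros on the line. To our knowledge this is unknown even under the generalized Riemann hypothesis. Theorem~\ref{thB} avoids the difficulty by using many $L$-functions at once.

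(2) The constant in Theorem~\ref{thA} depends on the length of the mollifier. A version of Theorem~\ref{thM} with $\theta_1>\frac12$ would lower it.

(3) For irrational parameters there is no decomposition \eqref{dec}, and the method does not apply. One may ask whether $N_0(T;a,c)=o(T\log T)$ for all real $(a,c)$ other than the four points in \eqref{four}.

\end{document}
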